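\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[subsection]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{assume}[thm]{Assumption}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
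\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\oA}{\overline{\mathfrak{A}}}
\newcommand{\oF}{\overline{\mathfrak{F}}}
\newcommand{\oT}{\overline{\mathfrak{T}}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\hH}{\widehat{H}}

\numberwithin{equation}{section}
\begin{document}

\title[Fourier-Mukai duality for $K3$ surfaces]
{A short proof of the Fourier-Mukai duality for perverse coherent sheaves
on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20}

\begin{abstract}
Yoshioka proved a Fourier-Mukai duality between a $K3$ surface and the
resolution of a 2-dimensional moduli space of semi-stable perverse coherent
sheaves on it. We give a short proof of this theorem. The dual category is
defined by the transform of a single negative vector bundle, and the
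stability of the dual family is deduced from the non-negativity of a rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a $K3$ surface and $X'$ a 2-dimensional moduli space of stable
sheaves on $X$. A universal family $\cE$ on $X'\times X$ can also be read as
a family of sheaves on $X'$ parametrized by $X$. The Fourier-Mukai duality
asserts that these sheaves are again stable and that $X$ is their moduli
space. Examples were found by Bartocci, Bruzzo and Hern\'andez Ruip\'erez
\cite{BBH} and by Mukai \cite{Mu}, and the derived equivalence induced by
$\cE$ was studied by Orlov \cite{Or} and Bridgeland \cite{Br1}. For a general
polarization the duality is due to Huybrechts \cite{H1}; see also Yoshioka
\cite{Y1}. For a special polarization the moduli space acquires rational
double points \cite{OY}, and one takes its resolution as $X'$. Yoshioka
\cite{Y2} showed that the duality survives if sheaves are replaced by
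perverse coherent sheaves, a notion which goes back to Bridgeland \cite{Br2}
and Van den Bergh \cite{VB}. In this note we give a short proof of his
theorem (Theorem \ref{thm:duality}). The method also gives the accompanying
equivalence of tilted categories (Theorem \ref{thm:equiv}).

The proof in \cite{Y2} has two stages. The first constructs the category on
$X'$. It describes the exceptional curves by affine root systems, classifies
irreducible perverse coherent sheaves, produces local projective generators
by deformation theory, and takes the polarization $\hH$ of $X'$ from
geometric invariant theory. The second stage proves stability by a series of
WIT lemmas and spectral sequences. There is also a later approach through
Bridgeland stability conditions (\cite{MYY}, \cite{Y3}). In the form recalled
in \cite{Y4}, it rests on the existence of these stability conditions, their
chamber structure and their comparison with Gieseker stability.

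We use none of these tools, and no result of \cite{Y2}. Let $\Psi$ be the
contravariant transform defined by $\cE$, and $G$ a local projective
generator on $X$. For the first stage, we prove that $\hH$ is nef by Serre
vanishing, and observe that $\Psi(G(-nH))[-2]$, $n\gg0$, is a tilting
generator on $X'$. For the second stage, we observe that $\Psi$ preserves
the degree and exchanges the rank with the twisted Euler characteristic. A
quotient of $\cE_{|X'\times\{x\}}$ of degree $0$ corresponds to a subobject
of $\CC_x$ in a tilted category. Such a subobject is a perverse coherent
sheaf, so its rank is non-negative, and this is exactly Gieseker's inequality
for the quotient. The argument is the same for all chambers of resolutions.

Several ingredients are borrowed. The functor $\Psi$ and the torsion pairs
are those of \cite{Y2}. Proposition \ref{prop:exchange} is proved there for
a particular chamber, and our proof of Theorem \ref{thm:duality} (2) is a
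shortened form of the one given there. The idea of identifying a heart from
the point sheaves in it and a numerical sign is due to Bridgeland
\cite[sect.~10]{Br3}; see also \cite{H1} and \cite[Lem.~2.2]{NTT}. Our
generator is an analogue of the tautological bundle of the McKay
correspondence \cite{BKR}. Transforms of $G(-nH)$ occur in \cite{Y2} too, but
only after the category on $X'$ has been constructed. Lemma \ref{lem:curve}
is an elementary relative of the positivity lemma of Bayer and Macr\`i
\cite{BM}.

In section \ref{sect:per}, we recall perverse coherent sheaves and twisted
stability, and give criteria for recognizing tiltings and generators. In
section \ref{sect:FM}, we construct the category on $X'$ and prove the two
theorems. The appendix contains a routine estimate on small changes of the
twisting parameter.

\medskip
{\bf Notation.}
\begin{enumerate}
\item
We work over $\CC$. We write $\D(X)$ for the bounded derived category of
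$\Coh(X)$ and $E^\vee$ for the derived dual of $E$. The sets $\QQ^2$ and
$\QQ^3$ are ordered lexicographically.
\item
On a projective $K3$ surface $X$, $v(E)$ is the Mukai vector of $E$,
$\varrho_X:=v(\CC_x)$, and $\chi(E,F)=-\langle v(E),v(F)\rangle$. We also
allow rational classes as arguments of $\chi$; all classes are algebraic.
Serre duality reads $\Hom(E,F[k])\cong\Hom(F,E[2-k])^\vee$. Hence, if $E$ and
$F$ lie in the heart of one $t$-structure, then
\begin{equation}\label{eq:hom}
\chi(E,F)\ge0\ \text{ and }\ \R\Hom(E,F)\ne0
\quad\Longrightarrow\quad
\Hom(E,F)\ne0\ \text{ or }\ \Hom(F,E)\ne0.
\end{equation}
\item
Let $\cC$ be the heart of a bounded $t$-structure. The {\it tilting} of $\cC$
at a torsion pair $(\cT,\cF)$ is the heart formed by the extensions of
objects of $\cT$ by objects of $\cF[1]$ \cite{HRS}. In the tilting, $\cT$ is
closed under subobjects. If the objects of another bounded heart $\cA$ have
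$\cC$-cohomology only in degrees $-1$ and $0$, then $\cA$ is the tilting of
$\cC$ at $(\cA\cap\cC,\cA[-1]\cap\cC)$ \cite[Lem.~1.1.2]{P}.
\item
A {\it family} over a scheme $S$ of finite type is a perfect complex on
$S\times X$, and its fibers are the derived restrictions to closed points of
$S$. If all fibers are sheaves, then the family is a sheaf flat over $S$
\cite[Lem.~4.3]{Br1}.
\end{enumerate}

\section{Perverse coherent sheaves on a $K3$ surface.}\label{sect:per}

\subsection{Tiltings and local projective generators.}

Let $X$ be a projective $K3$ surface and $H$ a nef and big $\QQ$-divisor. A
multiple of $H$ defines a birational morphism $\pi:X\to Y$ onto a normal
surface. Its exceptional locus $Z$ is the union of the irreducible curves $C$
with $(H,C)=0$, and these curves are smooth and rational \cite[Ch.~2]{H2}.
Let $\D_0(X)\subset\D(X)$ consist of the complexes whose support has finite
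image in $Y$. For a vector bundle $G$, we set
$M_G(E):=\R\pi_*(G^\vee\otimes E)$.

\begin{defn}
A vector bundle $G$ is a {\it tilting generator} if
$R^1\pi_*(G^\vee\otimes G)=0$ and $M_G(E)\ne0$ for all coherent sheaves
$E\ne0$. We then call
\[
\Per(G):=\{E\in\D(X)\mid M_G(E)\in\Coh(Y)\}
\]
a {\it category of perverse coherent sheaves}, and $G$ a {\it local
projective generator} of it.
\end{defn}

We recall why $\cC:=\Per(G)$ is a heart (cf.\ \cite{VB}). Let $T$ and $S$ be
the classes of sheaves $E$ with $R^1\pi_*(G^\vee\otimes E)=0$ and with
$\pi_*(G^\vee\otimes E)=0$ respectively. Then $T$ is closed under quotients,
$S$ is closed under subsheaves, and $T\cap S=0$. The evaluation map
$\pi^*\pi_*(G^\vee\otimes E)\otimes G\to E$ has its image in $T$ and its
cokernel in $S$. Thus $(T,S)$ is a torsion pair. The functor $M_G$ maps the
tilting into $\Coh(Y)$ and kills none of its non-zero objects. So the tilting
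is $\cC$, and its cohomology functors $\pH^k$ satisfy
$M_G(\pH^k(E))=H^k(M_G(E))$.

Since $M_G$ is exact and faithful on $\cC$, the category $\cC$ is noetherian
and $\cC_0:=\cC\cap\D_0(X)$ is of finite length. All $\CC_x$ lie in $\cC_0$,
and $\CC_x$ is irreducible for $x\notin Z$. An object $E\in\cC$ is a sheaf
outside $Z$, so $\rk E\ge0$. We call $E$ a {\it torsion object} if $\rk E=0$.
In this case $(c_1(E),H)\ge0$, with equality if and only if $E\in\cC_0$.

\begin{lem}\label{lem:bounds}
Let $E\in\D(X)$.
\begin{enumerate}
\item[(1)]
We have $\pH^k(E)=0$ for all $k>0$ if and only if $\Hom(E,A[k])=0$ for all
$A\in\cC_0$ and $k<0$. In particular, $\cC$ is determined by $\cC_0$.
\item[(2)]
Assume that $\Hom(E,\CC_x[k])=\Hom(\CC_x,E[k])=0$ for all $x\in X$ and $k<0$,
and that $\Hom(\CC_x,E)=0$ for some $x$. Then $H^k(E)=0$ for $k<-1$.
\item[(3)]
Let $\cA$ be the heart of a bounded $t$-structure on $\D(X)$ with
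$\cC_0\subset\cA$. If every $F\in\cA$ satisfies $\Hom(\CC_x,F)=0$ for some
$x$, then $\cA$ is a tilting of $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By considering the top cohomology of $E$, it is enough to show that every
$0\ne F\in\cC$ has a non-zero quotient in $\cC_0$. We take
$y\in\Supp M_G(F)$ and a map $V\to\cO_Y$ from a vector bundle with cokernel
$\CC_y$. The cokernel $A$ of $\pi^*V\otimes F\to F$ in $\cC$ satisfies
$M_G(A)=M_G(F)\otimes\CC_y$, so $0\ne A\in\cC_0$.

(2) By Serre duality, $\Hom(E,\CC_x[k])=0$ for $k\ne0,1,2$. Hence $E$ is a
complex of vector bundles $V^{-2}\to V^{-1}\to V^0$. The first map is
injective on the fiber at a point where $\Hom(\CC_x,E)=0$, so it is injective
as a map of sheaves.

(3) For $F\in\cA$, we have $\pH^k(F)=0$ for $k>0$ by (1). By (2), $F$ has no
cohomology sheaves in degrees $k<-1$. The same then holds for $M_G(F)$, so
$\pH^k(F)=0$ for $k<-1$.
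\end{proof}

\begin{lem}\label{lem:generator}
Let $\cH$ be the heart of a bounded $t$-structure on $\D_0(X)$ which contains
all $\CC_x$. Let $P\in\D(X)$ be an object such that $\R\Hom(P,A)$ is non-zero
and concentrated in degree $0$ for all $0\ne A\in\cH$. Then $P$ is a tilting
generator and $\Per(P)_0=\cH$.
\end{lem}

\begin{proof}
Taking $A=\CC_x$, we see that $P$ is a non-zero vector bundle. For
$F\in\D_0(X)$, the complex $M_P(F)$ has finite support, and hence
\[
H^0(Y,H^k(M_P(F)))=\Hom(P,F[k])=\Hom(P,H^k_{\cH}(F)).
\]
Thus $H^k(M_P(F))=0$ if and only if $H^k_{\cH}(F)=0$. This shows that
$\cH=\{F\in\D_0(X)\mid M_P(F)\in\Coh(Y)\}$. It also shows that $M_P$ kills no
non-zero sheaf, since such a sheaf would be supported on $Z$.

It remains to prove $R^1\pi_*(P^\vee\otimes P)=0$. By the theorem on formal
functions, it suffices to show that $A:=H^1_{\cH}(F)$ is zero for every
quotient sheaf $F$ of $P$ supported on a fiber of $\pi$. Assume that $A\ne0$.
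Since $H^k_{\cH}(F)=0$ for $k>1$, there is a non-zero morphism $F\to A[-1]$.
By Lemma \ref{lem:bounds} (2), $A[-1]$ has no cohomology sheaves in negative
degrees. Hence $\Hom(F,A[-1])$ injects into $\Hom(P,A[-1])=0$, which is a
contradiction.
\end{proof}

\subsection{Twisted stability and two torsion pairs.}

Let $u$ be an isotropic Mukai vector with $\rk u>0$. For
$D\in\NS(X)\otimes\QQ$ and $E\in\D(X)$, we set
\begin{gather*}
\delta_u(D):=D+\frac{(D,c_1(u))}{\rk u}\varrho_X,\\
\deg_u(E):=\langle\delta_u(H),v(E)\rangle
=\Bigl(c_1(E)-\frac{\rk E}{\rk u}c_1(u),H\Bigr),\qquad
p_u(E):=(\deg_u(E),\chi(u,E)).
\end{gather*}
The map $\delta_u$ is an isometry onto $u^\perp\cap\varrho_X^\perp$. We
assume that $u$ is {\it admissible}, by which we mean that $\chi(u,A)>0$ for
all $0\ne A\in\cC_0$. Then $p_u>0$ on non-zero torsion objects. We set
\begin{align*}
\fT&:=\{E\in\cC\mid p_u(Q)>0\text{ for all quotients }Q\ne0\},\\
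\fF&:=\{E\in\cC\mid p_u(E_1)\le0\text{ for all subobjects }E_1\},\\
\oT&:=\{E\in\cC\mid p_u(Q)\ge0\text{ for all quotients }Q\},\\
\oF&:=\{E\in\cC\mid p_u(E_1)<0\text{ for all subobjects }E_1\ne0\}.
\end{align*}
Then $(\fT,\fF)$ and $(\oT,\oF)$ are torsion pairs. Indeed, $\fT$ is closed
under quotients and extensions and $\cC$ is noetherian, so $\fT$ is a torsion
class. Clearly $\Hom(\fT,\fF)=0$. If $E\notin\fF$, we take a subobject $E_1$
of minimal rank with $p_u(E_1)>0$. A non-zero quotient of $E_1$ with
$p_u\le0$ would have positive rank, and its kernel would contradict the
minimality. Hence $0\ne E_1\in\fT$. The second pair is treated in the same
way.

Let $\fA$ and $\oA$ be the two tiltings, and set
\[
\cC_u:=\oT\cap\fF=\{E\in\oT\mid p_u(E)=0\}=\{E\in\fF\mid p_u(E)=0\}.
\]
This subcategory of $\cC$ is closed under kernels, cokernels and extensions.
Its non-zero objects have positive rank, so it is of finite length. The
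definitions give
\begin{equation}\label{eq:sign}
\begin{gathered}
p_u\ge0\ \text{ on }\fA\text{ and on }\oA,\\
\{E\in\fA\mid p_u(E)=0\}=\cC_u[1],\qquad\{E\in\oA\mid p_u(E)=0\}=\cC_u.
\end{gathered}
\end{equation}

\begin{defn}
\begin{enumerate}
\item[(1)]
Let $u'$ be a rational class of positive rank. An object $E\in\cC$ of
positive rank is {\it $u'$-twisted semi-stable} if every subobject
$0\ne E_1\subsetneq E$ satisfies
\[
\chi(u',E_1(nH))\le\frac{\rk E_1}{\rk E}\chi(u',E(nH)),\quad n\gg0.
\]
\item[(2)]
(\cite{K}) Let $E$ be an object of $\cC_0$ or of $\cC_u$, and $\gamma$ a
rational class with $\chi(\gamma,E)=0$. Then $E$ is
{\it $\gamma$-semi-stable} if $\chi(\gamma,E_1)\le0$ for all subobjects
$0\ne E_1\subsetneq E$ in the same category.
\item[(3)]
A torsion free object $0\ne E\in\cC$ with $\deg_u(E)=0$ is
{\it $\mu$-semi-stable} if $\deg_u(E_1)\le0$ for all subobjects with
$0<\rk E_1<\rk E$.
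\end{enumerate}
In each case, {\it stability} is defined by strict inequalities.
\end{defn}

The non-zero objects of $\cC_u$ are the $u$-twisted semi-stable objects with
$p_u=0$. If $E$ is $\mu$-semi-stable of degree $0$, then a maximal chain of
saturated subobjects of degree $0$ has $\mu$-stable factors. A non-zero
morphism between $\mu$-stable objects of degree $0$ is injective, and its
cokernel lies in $\cC_0$. The following standard fact is proved in the
appendix.

\begin{lem}\label{lem:small}
Let $\gamma\in u^\perp$ be a sufficiently small rational class. An object
$E\in\cC$ with $v(E)=u$ is $(u+\gamma)$-twisted (semi-)stable if and only if
it is a $\gamma$-(semi-)stable object of $\cC_u$.
\end{lem}

\section{Fourier-Mukai transforms and the duality.}\label{sect:FM}

\subsection{The setting.}

We fix $(X,H)$, a category $\cC=\Per(G)$, and an admissible primitive
isotropic Mukai vector $v_0$ of rank $r_0>0$. The categories
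$\fT,\fF,\fA,\oT,\oF,\oA$ are formed with $u=v_0$. For
$\cE\in\D(X'\times X)$, we write $\cE_{x'}:=\cE_{|\{x'\}\times X}$ and
$\cE^x:=\cE_{|X'\times\{x\}}$.

\begin{assume}\label{ass}
$X'$ is a projective $K3$ surface, and $\cE$ is a family over $X'$ such that
\begin{enumerate}
\item[(i)]
$\cE_{x'}\in\cC_{v_0}$ and $v(\cE_{x'})=v_0$ for all $x'\in X'$,
\item[(ii)]
$\Phi(E):=\R p_{X'*}(\cE^\vee\otimes p_X^*E)$ defines an equivalence
$\D(X)\to\D(X')$.
\end{enumerate}
\end{assume}

The duality theorem of \cite{Y2} concerns the $K3$ surface
$X'=M_H^{v_0+\alpha}(v_0)$ of $(v_0+\alpha)$-twisted stable objects, where
$\alpha\in v_0^\perp\cap\varrho_X^\perp$ is small and general, together with
a universal family $\cE$. We take this moduli space as given. It satisfies
(i) by Lemma \ref{lem:small}. The $\cE_{x'}$ have only scalar endomorphisms,
and they are mutually orthogonal by stability and \eqref{eq:hom}. For $K3$
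surfaces, these two properties imply (ii) by \cite[Thm.~5.1, 5.4]{Br1}. We
use nothing about $X'$ and $\cE$ except Assumption \ref{ass}. For twisted
universal families, see Remark \ref{rem:twisted}.

We consider the contravariant functors
\[
\Psi(E):=\R p_{X'*}(\cE\otimes p_X^*E^\vee)[2],\qquad
\widehat\Psi(F):=\R p_{X*}(\cE\otimes p_{X'}^*F^\vee)[2].
\]
By Grothendieck duality, $\Psi(E)=\Phi(E)^\vee$, so $\Psi$ is an
anti-equivalence. Its inverse is $\widehat\Psi$, because
$\Hom(F,\Psi(E))=\Hom(F\boxtimes E,\cE[2])=\Hom(E,\widehat\Psi(F))$. In
particular,
\[
\Psi(\CC_x)=\cE^x,\qquad\Psi(\cE_{x'})=\CC_{x'}.
\]
We set $w:=v(\cE^x)$. The isometry induced by $\Psi$ sends $\varrho_X$ to $w$
and $v_0$ to $\varrho_{X'}$. Hence $w$ is isotropic of rank $r_0$, and there
is a unique $\QQ$-divisor class $\hH$ on $X'$ such that
\begin{equation}\label{eq:Hhat}
\Psi(\delta_{v_0}(H))=\delta_w(\hH).
\end{equation}
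We have $(\hH^2)=(H^2)>0$. If degrees on $X'$ are taken with respect to
$\hH$, then
\begin{equation}\label{eq:numerics}
\deg_w(\Psi(E))=\deg_{v_0}(E),\qquad
\rk\Psi(E)=\chi(v_0,E),\qquad
\chi(w,\Psi(E))=\rk E.
\end{equation}

\subsection{Perverse coherent sheaves on $X'$.}

We call an irreducible object of $\cC_{v_0}$ {\it exceptional} if its rank is
less than $r_0$.

\begin{lem}\label{lem:irreducible}
An irreducible object $B$ of $\cC_{v_0}$ is a Jordan-H\"older factor of
$\cE_{x'}$ for every $x'\in\Supp\Psi(B)$. In particular, $B$ is exceptional
or isomorphic to some $\cE_{x'}$. There are only finitely many exceptional
objects.
\end{lem}

\begin{proof}
For $x'\in\Supp\Psi(B)$, we have $\R\Hom(B,\cE_{x'})\ne0$ and
$\chi(B,\cE_{x'})=0$. So the first claim follows from \eqref{eq:hom}. If $B$
is exceptional, then $v(B)=lv_0+\delta_{v_0}(D)$ with $0<l<1$ and $(D,H)=0$.
Since $v_0$ is primitive, $D\ne0$. By the Hodge index theorem and
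$\End(B)=\CC$, we get $0<-(D^2)=\chi(B,B)\le2$. This leaves finitely many
possibilities for $v(B)$, and $v(B)$ determines $B$ by \eqref{eq:hom}.
\end{proof}

\begin{lem}\label{lem:curve}
Let $C\subset X'$ be an irreducible curve.
\begin{enumerate}
\item[(1)]
$(\hH,C)\ge0$. Thus $\hH$ is nef and big. If $(\hH,C)=0$, then
$\Psi(\cC_{v_0})$ contains a shift of a line bundle on $C$.
\item[(2)]
If $C\subset\Supp\Psi(B)$ for an exceptional object $B$, then $(\hH,C)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f:\widetilde C\to X'$ be the normalization of $C$ and $L$ a line bundle
on $\widetilde C$. We consider the family
$\cQ:=\mathbf{L}(f\times1)^*\cE\otimes p_{\widetilde C}^*L$ and set
$K:=\R p_{X*}\cQ$. Then $K=\widehat\Psi((f_*L)^\vee[2])$. By Grothendieck
duality and \eqref{eq:numerics},
\begin{equation}\label{eq:K}
\Psi(K)=f_*(L^\vee\otimes\omega_{\widetilde C})[1],\qquad
p_{v_0}(K)=(-(\hH,C),0).
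\end{equation}
For $E\in\cC$, the complex $V_E:=\R p_{\widetilde C*}(\cQ\otimes p_X^*E^\vee)$
has the fibers $\R\Hom(E,\cQ_c)$.

(1) The fibers of $\R(1\times\pi)_*(\cQ\otimes p_X^*G^\vee)$ are the sheaves
$M_G(\cQ_c)$, so this complex is a sheaf on $\widetilde C\times Y$. Its
derived direct image on $Y$ is $M_G(K)$. By Serre vanishing, $K\in\cC$ for
$\deg L\gg0$. If $E\in\fT$, then $\Hom(E,\cQ_c[k])=0$ for all $c$ and
$k\le0$. Hence $V_E$ has no cohomology in degrees $\le0$, and
$\Hom(E,K)=H^0(\widetilde C,V_E)=0$. Therefore $K\in\fF$, and \eqref{eq:K}
gives $(\hH,C)\ge0$. If equality holds, then $K\in\cC_{v_0}$, and $C$ is
smooth since it is contracted by $\hH$.

(2) By Lemma \ref{lem:irreducible}, all Jordan-H\"older factors of all
$\cQ_c$ are exceptional. We show that $\deg_{v_0}(\R p_{X*}\cQ)=0$ for every
family $\cQ$ of objects of $\cC_{v_0}$ over $\widetilde C$ with this
property, by induction on $\rk\cQ_c$. Let $\cQ\ne0$. Since there are finitely
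many exceptional objects, one of them, say $E$, satisfies $\Hom(E,\cQ_c)\ne0$
for infinitely many $c$. We represent $V_E$ by a complex of vector bundles
$V^0\to V^1\to V^2$. The kernel of the first map is non-zero, so it contains
a line bundle $N$ which is a subbundle of $V^0$. The resulting morphism
$N\boxtimes E\to\cQ$ is non-zero on every fiber. As $E$ is irreducible, it is
injective on every fiber, and the induction hypothesis applies to its cone.
Since $\R p_{X*}(N\boxtimes E)=\R\Gamma(N)\otimes E$ has degree $0$, the
claim follows.
\end{proof}

By Lemma \ref{lem:curve} (1), section \ref{sect:per} applies to $(X',\hH)$.

\begin{prop}\label{prop:dual}
For sufficiently large and divisible $n$, $P:=\Psi(G(-nH))[-2]$ and $P^\vee$
are tilting generators. The categories $\cC':=\Per(P)$ and
$\cC'':=\Per(P^\vee)$ are characterized by
\[
\cC'_0=\Psi(\cC_{v_0}),\qquad\cC''_0=\Phi(\cC_{v_0})[2].
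\]
Moreover $w$ is admissible for $\cC'$.
\end{prop}

\begin{proof}
The complexes $E$ with $\pH^k(E)\in\cC_{v_0}$ for all $k$ form a triangulated
category with a bounded $t$-structure whose heart is $\cC_{v_0}$. By Lemma
\ref{lem:irreducible} and Lemma \ref{lem:curve} (2), $\Psi$ maps this
category into $\D_0(X')$. By Lemma \ref{lem:curve} (1), the image contains a
line bundle on each contracted curve, and it contains all $\CC_{x'}$. These
sheaves generate $\D_0(X')$ under shifts and cones. Hence $\Psi(\cC_{v_0})$
is the heart of a bounded $t$-structure on $\D_0(X')$.

By Lemma \ref{lem:irreducible}, the sheaves $M_G(B)$ for irreducible
$B\in\cC_{v_0}$ form a bounded family. So for $n\gg0$, $\R\Hom(G(-nH),B)$ is
non-zero and concentrated in degree $0$ for all these $B$, and hence for all
$0\ne B\in\cC_{v_0}$. Since
\[
\Hom(P,\Psi(B)[k])=\Hom(B,G(-nH)[k+2])=\Hom(G(-nH),B[-k])^\vee,
\]
Lemma \ref{lem:generator} applies to $P$ and $\Psi(\cC_{v_0})$. Since
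$\Hom(P^\vee,A^\vee[2+k])=\Hom(P,A[-k])^\vee$, it also applies to $P^\vee$
and $\Psi(\cC_{v_0})^\vee[2]=\Phi(\cC_{v_0})[2]$. The two equalities
characterize $\cC'$ and $\cC''$ by Lemma \ref{lem:bounds} (1). Finally,
$\chi(w,\Psi(B))=\rk B>0$ for $0\ne B\in\cC_{v_0}$.
\end{proof}

\begin{rem}
We compare the notation with that of \cite{Y2}. There our $\Psi$, $w$ and
$\fA$ are written $\Psi[2]$, $w_0^\vee=v(G_3)$ and $\fA_1$. The parameter
$\alpha$ is chosen so that the exceptional objects are of two kinds:
subobjects $E_{i0}$ of some $\cE_{x'}$, and objects $E_{ij}$, $j>0$, for
which $L_{ij}:=\Phi(E_{ij})[1]$ is a line bundle on a contracted curve. The
category $\Per(X'/Y')$ is the tilting of $\Coh(X')$ with torsion class
$\{F\mid\Hom(F,L_{ij})=0\text{ for all }i,j\}$, and $\Per(X'/Y')^D$ is the
category obtained by dualizing its generator. Now $\Phi(E_{i0})[2]$ is a
subobject of $\CC_{x'}$ in $\cC''$, so it is a sheaf. Thus the $L_{ij}[1]$
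are the only irreducible objects of $\cC''_0$ which are not sheaves, and
Lemma \ref{lem:bounds} (1) shows that $\cC''$ has the same torsion class.
Therefore $\cC''=\Per(X'/Y')$ and $\cC'=\Per(X'/Y')^D$.
\end{rem}

\subsection{Equivalences between tiltings.}

\begin{prop}\label{prop:tilt}
$\Psi(\oA)$ is a tilting of $\cC'$. Its torsion class is
\[
\cT'=\{F\in\cC'\mid\deg_w(Q)\ge0\text{ for all quotients $Q$ of $F$}\},
\]
and every object of $\Psi(\oA)$ of degree $0$ belongs to $\cT'$.
\end{prop}

\begin{proof}
The heart $\Psi(\oA)$ contains $\Psi(\cC_{v_0})=\cC'_0$. For $E\in\oA$, let
$B$ be the largest quotient of $\pH^0(E)$ in $\fF$. Then
$B\in\oT\cap\fF=\cC_{v_0}$, and
\[
\Hom(\CC_{x'},\Psi(E))=\Hom(E,\cE_{x'})=\Hom(B,\cE_{x'})
=\Hom(\CC_{x'},\Psi(B)).
\]
This vanishes for a general $x'$, since $\Psi(B)\in\cC'_0$. By Lemma
\ref{lem:bounds} (3), $\Psi(\oA)$ is the tilting of $\cC'$ at a torsion pair
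$(\cT',\cF')$.

By \eqref{eq:sign} and \eqref{eq:numerics}, we have $(\deg_w,\rk)\ge0$ on
$\Psi(\oA)$, with equality only on $\cC'_0$. Hence $\deg_w\ge0$ on $\cT'$.
For $0\ne F\in\cF'$, the object $F[1]$ is not in $\cC'_0$, so
$(\deg_w(F),\rk F)<0$. As $\rk F\ge0$, this means $\deg_w(F)<0$. Both
remaining claims follow.
\end{proof}

The covariant form of this argument gives the equivalence
$\fA_1\to\fA_2^\mu[-1]$ of \cite{Y2}. It is not needed for the duality. Let
$\fT^\mu\subset\cC''$ consist of the objects all of whose quotients of
positive rank have $\deg_{w^\vee}>0$. Let $\fF^\mu\subset\cC''$ consist of
the torsion free objects all of whose subobjects have $\deg_{w^\vee}\le0$.

\begin{thm}[\cite{Y2}]\label{thm:equiv}
$\Phi(\fA)[1]$ is the tilting of $\cC''$ at $(\fT^\mu,\fF^\mu)$. If
$F=\Phi(E)[1]$ lies in $\fT^\mu$ and has no non-zero subobject in $\cC''_0$,
then all non-zero subobjects of $\pH^{-1}(E)$ have negative degree.
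\end{thm}

\begin{proof}
The heart $\Phi(\fA)[1]$ contains $\cC''_0$. For $E\in\fA$, the largest
subobject $B$ of $\pH^{-1}(E)$ in $\oT$ lies in $\cC_{v_0}$, and
\[
\Hom(\CC_{x'},\Phi(E)[1])=\Hom(\cE_{x'}[1],E)=\Hom(\cE_{x'},B)=0
\]
for a general $x'$. So $\Phi(\fA)[1]$ is the tilting of $\cC''$ at a torsion
pair $(\cT'',\cF'')$. By \eqref{eq:sign} and \eqref{eq:numerics}, we have
$(\deg_{w^\vee},-\rk)\ge0$ on this heart, with equality only on $\cC''_0$.
Hence $\cT''\subset\fT^\mu$. A non-zero object of $\cF''$ has
$(\deg_{w^\vee},-\rk)<0$, so it has degree $\le0$ and is not torsion. Hence
$\cF''\subset\fF^\mu$. Since $\Hom(\fT^\mu,\fF^\mu)=0$, both inclusions are
equalities.

Assume that $F\in\fT^\mu$ and that $0\ne E_1\subset\pH^{-1}(E)$ has degree
$0$. The image of $E_1[1]\to E$ in $\fA$ is non-zero of degree $0$. Its
transform is a subobject of $F$ in the tilting, so it lies in $\fT^\mu$.
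Having degree $0$, it lies in $\cC''_0$. Its image in $F$, taken in $\cC''$,
is then a non-zero subobject which belongs to $\cC''_0$.
\end{proof}

\subsection{Fourier-Mukai duality.}

Assume that $\beta\in\varrho_X^\perp$ is a rational class such that
$\CC_x\in\cC_0$ is $\beta$-stable for all $x\in X$. This condition depends
only on the ray of $\beta$, and we take $\beta$ sufficiently small.

\begin{thm}[\cite{Y2}]\label{thm:duality}
\begin{enumerate}
\item[(1)]
For every $x\in X$, $\cE^x$ is a $(w-\Psi(\beta))$-twisted stable object of
$\cC'$ with respect to $\hH$. The family $\cE$ induces an isomorphism
\[
X\to M_{\hH}^{w-\Psi(\beta)}(w),\qquad x\mapsto\cE^x,
\]
onto the moduli space of such objects with Mukai vector $w$, and
$\widehat{\hH}=H$ under this isomorphism.
\item[(2)]
Assume that $\cE_{x'}$ is a $\mu$-stable local projective generator of $\cC$
for some $x'\in X'$. Then $\cE^x$ is a local projective generator of $\cC'$
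for all $x\in X$, and it is $\mu$-stable for $x\in X\setminus Z$.
\end{enumerate}
\end{thm}

The main point is that the relation $\Psi(\cC_{v_0})=\cC'_0$ also holds with
the two surfaces exchanged.

\begin{prop}\label{prop:exchange}
$\Psi(\cC_0)=\cC'_w$. If $A\in\cC_0$ and $Q$ is a quotient of $\Psi(A)$ in
$\cC'$ of degree $0$, then $Q=\Psi(E)$ for a subobject $E$ of $A$ in $\oA$,
and $E\in\oT$.
\end{prop}

\begin{proof}
Let $A\in\cC_0\subset\oT$ and $F:=\Psi(A)$. By \eqref{eq:numerics},
$p_w(F)=0$, so $F\in\cT'$ by Proposition \ref{prop:tilt}. Let
\begin{equation}\label{eq:quotient}
0\to F_1\to F\to Q\to0
\end{equation}
be exact in $\cC'$. Then $Q\in\cT'$ and $\deg_w(Q)\ge0$. Assume that
$\deg_w(Q)=0$. All subobjects of $F$ have degree $\le0$ and
$\deg_w(F_1)=0$, so $F_1\in\cT'$. Thus \eqref{eq:quotient} is exact in
$\Psi(\oA)$, and $Q=\Psi(E)$ for a subobject $E$ of $A$ in $\oA$. Since
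$A\in\oT$, we get $E\in\oT\subset\cC$. Therefore
\[
\chi(w,Q)=\rk E\ge0.
\]
So $p_w(Q)\ge0$ in all cases, that is, $F\in\cC'_w$.

Conversely let $F\in\cC'_w$. Then $F\in\cT'$, so $F=\Psi(E)$ with $E\in\oA$
and $\deg_{v_0}(E)=\rk E=0$. All terms of the exact sequence
$0\to\pH^{-1}(E)[1]\to E\to\pH^0(E)\to0$ in $\oA$ have degree $0$, so their
transforms lie in $\cC'$. Hence $Q:=\Psi(\pH^{-1}(E)[1])$ is a quotient of
$F$ in $\cC'$, and $0\le p_w(Q)=(0,-\rk\pH^{-1}(E))$. As $\pH^{-1}(E)$ is
torsion free, it is zero. Thus $E$ is an object of $\cC$ of rank and degree
$0$, which means that $E\in\cC_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
(1) By Proposition \ref{prop:exchange}, $\Psi:\cC_0\to\cC'_w$ is an exact
anti-equivalence. Let $A\in\cC_0$ with $v(A)=\varrho_X$. The subobjects of
$\Psi(A)$ in $\cC'_w$ are the $\Psi(A/A_1)$ for $A_1\subset A$, and
\[
\chi(-\Psi(\beta),\Psi(A/A_1))=-\chi(\beta,A/A_1)=\chi(\beta,A_1).
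\]
By Lemma \ref{lem:small}, the $(w-\Psi(\beta))$-twisted (semi-)stable objects
with Mukai vector $w$ are therefore the transforms of the
$\beta$-(semi-)stable objects of $\cC_0$ with Mukai vector $\varrho_X$. In
particular, $\cE^x=\Psi(\CC_x)$ is stable. Let $A$ be $\beta$-semi-stable
with $v(A)=\varrho_X$, and let $x\in\Supp A$. By \eqref{eq:hom}, there is a
non-zero morphism $\CC_x\to A$ or $A\to\CC_x$. By stability it is injective
or surjective respectively, and since $v(A)=v(\CC_x)$ it is an isomorphism.
So the $\cE^x$ are the only semi-stable objects with Mukai vector $w$.

Let $\cF$ be a family of such objects over $S$. The relative version of
$\widehat\Psi$ commutes with base change, so it transforms $\cF$ into a flat
family of sheaves of length one on $X$. Such a family is a line bundle on the
graph of a unique morphism $S\to X$. Transforming back, we see that $\cF$ is
the pull-back of $\cE$ by this morphism, up to a line bundle on $S$. Hence
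$X$ is the moduli space, and $\cE$ is a universal family. The class
$\widehat{\hH}$ is defined by
$\widehat\Psi(\delta_w(\hH))=\delta_{v_0}(\widehat{\hH})$, so it equals $H$
by \eqref{eq:Hhat}.

(2) Let $G_1:=\cE_{x'}$ be a $\mu$-stable local projective generator. We
first prove the following claim.
\begin{enumerate}
\item[$(*)$]
If $E\in\oT$, $\deg_{v_0}(E)=0$ and $\chi(v_0,E)>0$, then $E$ contains an
irreducible object of $\cC_0$.
\end{enumerate}
Otherwise $E$ is $\mu$-semi-stable, and one of its $\mu$-stable factors $E_1$
has $\chi(G_1,E_1)>0$. By \eqref{eq:hom}, one of $G_1$ and $E_1$ is a
subobject of the other, with quotient $A\in\cC_0$. Since
$\chi(v_0,E_1)>0=\chi(v_0,G_1)$, we must have $G_1\subset E_1$ and $A\ne0$.
But $\Ext^1(A,G_1)^\vee=H^1(Y,M_{G_1}(A))=0$. So $A$ is a direct summand of
the torsion free object $E_1$, a contradiction.

Let $B\in\cC_{v_0}$, and let $A\in\cC_0$ be irreducible. For an extension
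$0\to B\to E\to A\to0$, $(*)$ gives an irreducible subobject of $E$ in
$\cC_0$. Since $B$ is torsion free, this subobject maps isomorphically onto
$A$, and the extension splits. It follows that
$\Hom(\CC_x,B)=\Ext^1(\CC_x,B)=0$ for all $x$. By Serre duality,
$\R\Hom(\cE^x,\Psi(B))=\R\Hom(B,\CC_x)$ is concentrated in degree $0$, where
it has dimension $\rk B$. By Lemma \ref{lem:generator} and Lemma
\ref{lem:bounds} (1), $\cE^x$ is a local projective generator of $\cC'$.

Finally let $x\notin Z$. The object $\cE^x\in\cC'_w$ is $\mu$-semi-stable.
Let $Q$ be a quotient of degree $0$ and positive rank. By Proposition
\ref{prop:exchange}, $Q=\Psi(E)$ for a subobject $E\in\oT$ of $\CC_x$ in
$\oA$, and $\chi(v_0,E)=\rk Q>0$. By $(*)$, $E$ contains an irreducible
object $A\in\cC_0$. The map $A\to E$ is also injective in $\oA$, since its
cokernel lies in $\oT$. So $A\to E\to\CC_x$ is non-zero, and it is an
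isomorphism because $\CC_x$ is irreducible. Hence $E=\CC_x$ and $Q=\cE^x$.
Therefore $\cE^x$ is $\mu$-stable.
\end{proof}

\begin{rem}\label{rem:twisted}
If $\cE$ is twisted by a Brauer class of $X'$, the same proofs apply to
twisted sheaves on $X'$ and their rational Mukai vectors. Indeed $M_P$ still
takes values in $\D(Y')$, where $Y'$ is the contraction of $X'$, and $\chi$
still takes integral values on objects. The Brauer class is trivial on every
smooth curve. In Lemma \ref{lem:curve}, one takes for $L$ a twisted line
bundle such that $\cQ$ is untwisted.
\end{rem}

\section{Appendix}

\subsection{Small changes of the twisting parameter.}

\begin{proof}[Proof of Lemma \ref{lem:small}]
We set
\[
q_1(F):=(\deg_u(F),\chi(u+\gamma,F)),\qquad
q_2(F):=(\deg_u(F),\chi(u,F),\chi(\gamma,F)).
\]
By the Riemann-Roch theorem, $E$ is $(u+\gamma)$-twisted semi-stable if and
only if $q_1\le0$ on all subobjects $0\ne E_1\subsetneq E$. It is a
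$\gamma$-semi-stable object of $\cC_u$ if and only if $q_2\le0$ on them.
Stability corresponds to strict inequalities in both cases.

Let $r:=\rk u$. If $\deg_u(F)=0$, we write
$v(F)=lu+a\varrho_X+\delta_u(D_F)$ with $(D_F,H)=0$, and use the norm
$\|D_F\|^2:=-(D_F^2)$. Writing $\gamma=tu+\delta_u(D)$, we have
\[
\chi(F,F)=\|D_F\|^2+\frac{2\rk F}{r}\chi(u,F),\qquad
\chi(u+\gamma,F)=(1+t)\chi(u,F)-(D,D_F).
\]
Since $\chi(u,F)$ is an integer, the following holds for all sufficiently
small $\gamma$: if $\deg_u(F)=0$ and $\|D_F\|\le2r^2$, then $q_1(F)$ and
$q_2(F)$ have the same sign.

An irreducible $A\in\cC_0$ satisfies $\|D_A\|^2=\chi(A,A)\le2$. Hence both
$q_1$ and $q_2$ are positive on non-zero torsion objects. So either
semi-stability condition implies that $E$ is $\mu$-semi-stable, and for such
an $E$ it is enough to test saturated subobjects $E_1$ of degree $0$. We
refine $0\subset E_1\subset E$ to a filtration with $\mu$-stable factors
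$F_1,\dots,F_s$ of degree $0$, where $s\le r$. The algebra $\End(F_i)$ has no
zero divisors, so it is $\CC$ and $\chi(F_i,F_i)\le2$. Since
$\sum_i\chi(u,F_i)=0$, we get
\[
\sum_i\frac{\|D_{F_i}\|^2}{\rk F_i}=\sum_i\frac{\chi(F_i,F_i)}{\rk F_i}\le2r.
\]
Thus $\|D_{F_i}\|^2\le2r^2$ for all $i$, and $\|D_{E_1}\|\le2r^2$. Therefore
$q_1(E_1)$ and $q_2(E_1)$ have the same sign.
\end{proof}

\end{document}
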